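\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\paragraph{\it #1.}}{$\square$ \vskip0.4cm}
\newenvironment{remark}{\paragraph{\it Remark.}}{\vskip0.4cm}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Cubes and rhombic dodecahedra via the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
First, we give a short proof of the theorem of Hausel, Makai and Sz\H ucs,
and of Kuperberg, that no map $SO(3)\to S^2$ is equivariant for the cubical
and tetrahedral actions of $S_4$. It consists of one application of the
Borsuk--Ulam theorem to the sphere of traceless symmetric $3\times3$
matrices, with the determinant as one of the four functions. The two known
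geometric consequences follow by linear algebra: centrally symmetric convex
bodies in $\R^3$ have inscribed cubes, and the rhombic dodecahedron is a
universal cover.

Second, by letting the norm of the matrix vary, we inscribe a cube in the
image of any continuous odd map $S^2\to\R^3\setminus\{0\}$. This was known
for $C^1$ embeddings satisfying a homotopy condition.

\vskip.4cm
\noindent
{\bf Keywords and phrases:} Borsuk--Ulam theorem, symmetric matrices,
Knaster's problem, inscribed cubes, universal covers

\vskip.4cm
\noindent
{\bf 2020 Mathematics Subject Classification.} Primary: 52A15; Secondary:
55M20
\end{abstract}

\section{Introduction}
\label{introduction}

Knaster's problem \cite{knaster}, for real functions on $S^2$, concerns the
finite sets that can be rotated into a level set of any given continuous
function. Among these are an orthonormal basis \cite{kakutani}, indeed any
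three points \cite{floyd}, and the vertices of a square in a great circle
\cite{dyson}. Hausel, Makai and Sz\H ucs \cite{hms} treated even functions
and the vertices of a cube, or more generally of a {\em square based box},
a rectangular parallelepiped with a square face.

\begin{theorem}
\label{cube}
Suppose that the vertices $\pm v_1,\dots,\pm v_4$ of a square based box lie
on $S^2$. For each continuous even $F:S^2\to\R$ there is a rotation
$A\in SO(3)$ such that $F$ takes one value at all eight points $\pm Av_i$.
\end{theorem}

They note that this is also contained in a statement of Griffiths on
rectangles \cite[Theorem D]{griffiths}, which has a much longer argument.
By a separate and lengthy study of intersection numbers they pass from
functions to surfaces that need not be star-shaped. We obtain that result
in the following form.

\begin{theorem}
\label{surface}
Let $f:S^2\to\R^3\setminus\{0\}$ be continuous and odd. Every square based
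box has a similar copy, centred at $0$, whose vertices belong to $f(S^2)$.
\end{theorem}

In \cite{hms} the map $f$ is assumed to be a $C^1$ embedding, joined to the
standard one by a $C^1$ homotopy through odd maps that avoid $0$.

A related question is that of {\em universal covers}: sets that contain a
congruent copy of each set of diameter at most $1$. Makeev \cite{makeev},
Hausel, Makai and Sz\H ucs \cite{hms}, and Kuperberg \cite{kuperberg}
independently found the spatial analogue of P\'al's hexagon \cite{pal}; for
recent developments cf.\ \cite{chen}.

\begin{theorem}
\label{rhombic}
The rhombic dodecahedron circumscribed about a ball of diameter $1$ is a
universal cover in $\R^3$.
\end{theorem}

In \cite{hms} both Theorem~\ref{cube} and Theorem~\ref{rhombic} rest on a
non-existence theorem for equivariant maps. To state it, let
$S_4\subset SO(3)$ be the rotation group of the cube $[-1,1]^3$, and let
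$D_4\subset S_4$ be the subgroup of order $8$ that maps the $z$-axis to
itself. The vertices with $xyz>0$ span a regular tetrahedron $T$. For
$h\in S_4$ we have $hT=\varepsilon(h)T$ with $\varepsilon(h)=\pm1$, and
$\tau(h)=\varepsilon(h)h$ represents $S_4$ as the full symmetry group of
$T$.

\begin{proposition}
\label{s4}
For $G=D_4$, and hence also for $G=S_4$, no continuous map $g:SO(3)\to S^2$
satisfies
$$g(Ah)=\tau(h)^{-1}g(A)\qquad(A\in SO(3),\ h\in G).$$
\end{proposition}

The earlier proofs of this proposition compute a characteristic class of a
vector bundle over $SO(3)/G$. In \cite{hms} one counts the boxes inscribed
in an ellipsoid and checks that they are transversal zeros of a section.
Kuperberg \cite{kuperberg} gives two proofs. One finds the parity of the
number of zeros for the test function $xyz$. The other splits the bundle
into three copies of a line bundle, and shows by Poincar\'e duality and a
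lifting criterion for cup squares that the class of this line bundle has
non-zero cube. Musin \cite{musin} has recently used a test map and the top
Stiefel--Whitney class to prove a theorem on $O(k)$ whose case $k=3$ amounts
to the case $G=S_4$.

Our proof needs no bundles, cohomology, test functions or transversality.
The point is that a quotient of $SO(3)$ sits in the sphere $S^4$ as the zero
set of a single odd function, the determinant. Besides the spectral theorem
and Tietze's extension theorem we use only the following.

\paragraph{The Borsuk--Ulam theorem.}
{\it Let $\Omega\subset\R^{n+1}$ be a bounded open set with
$0\in\Omega=-\Omega$. For every continuous $\Phi:\partial\Omega\to\R^n$
there is an $x\in\partial\Omega$ with $\Phi(x)=\Phi(-x)$.}

\vskip.4cm

Theorems~\ref{cube} and \ref{rhombic} and Proposition~\ref{s4} require just
the familiar case $\partial\Omega=S^n$ (\cite{borsuk}; for elementary proofs
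cf.\ \cite[Ch.~2]{matousek}). General $\Omega$, for which see
\cite[\S4]{deimling}, occurs only in the proof of Theorem~\ref{surface}.

Section~\ref{cubes} contains the main lemma and the proofs of
Proposition~\ref{s4} and Theorem~\ref{cube}. Theorem~\ref{surface} is proved
in Section~\ref{surfaces}, and Theorem~\ref{rhombic}, independently of it,
in Section~\ref{covers}. We are concerned with existence only, whereas the
earlier proofs also give the parity of the number of solutions in generic
cases. Nor do we treat boxes with three different edge lengths, for which
\cite{hms} appeals to \cite{griffiths}.

Three ingredients come from earlier work. Replacing $g(A)$ by $Ag(A)$ is
Kuperberg's splitting written as a formula; cf.\ also \cite[\S3.2]{hms}. The
model of the real flag manifold by symmetric matrices with given eigenvalues
is classical, and our set $N$ below is one of Cartan's isoparametric
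hypersurfaces \cite{cartan}. Extending a map to a larger space, and adding
the equations of the original domain as new coordinates, is the constraint
method of Blagojevi\'c, Frick and Ziegler \cite{bfz}; it was applied to
Stiefel manifolds inside products of spheres in \cite[Theorem 3.3]{ccfh}.
What we have not met elsewhere is the use of the determinant to reduce these
problems to the ordinary Borsuk--Ulam theorem.

\section{Inscribed cubes: proofs of Proposition~\ref{s4} and
Theorem~\ref{cube}}
\label{cubes}

Let $H$ be the group of the four diagonal matrices in $SO(3)$, and let $R$
be the quarter turn $(x,y,z)\mapsto(-y,x,z)$. Together they generate $D_4$.
The elements of $H$ preserve the product $xyz$, while $R$ changes its sign.

\begin{lemma}
\label{main}
A continuous map $\varphi:SO(3)\to\R^3$ has a zero provided that
\begin{equation}
\label{sym}
\varphi(Ah)=\varphi(A),\quad \varphi(AR)=-\varphi(A)
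\qquad(A\in SO(3),\ h\in H).
\end{equation}
\end{lemma}

\begin{proof}
The real symmetric $3\times3$ matrices of trace $0$ form a $5$-dimensional
Euclidean space $V$, with $\|M\|^2=\frac12{\rm tr}(M^2)$. Let $S^4$ be its
unit sphere, and put
$$N=\{M\in S^4\mid\det M=0\},\qquad Q={\rm diag}(1,-1,0).$$
The members of $N$ are exactly the symmetric matrices with eigenvalues
$1,-1,0$. So, by the spectral theorem,
$$q(A)=AQA^{-1}$$
maps $SO(3)$ onto $N$. The matrices commuting with $Q$ are the diagonal
ones, so the fibres of $q$ are the cosets $AH$. Hence $\varphi=\psi\circ q$
for a map $\psi:N\to\R^3$, which is continuous since $SO(3)$ is compact.
From $RQR^{-1}=-Q$ we get $q(AR)=-q(A)$, so $\psi$ is odd.

Extend $\psi$ continuously to $S^4$ in any way, by Tietze's theorem. The
Borsuk--Ulam theorem for $(\det,\psi):S^4\to\R^4$ gives an $M$ with
$$\det M=\det(-M),\qquad\psi(M)=\psi(-M).$$
As $\det(-M)=-\det M$, the first equation says that $M\in N$. As $\psi$ is
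odd on $N$, the second then says that $\psi(M)=0$. Thus $\varphi(A)=0$ for
any $A$ with $q(A)=M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{s4}]
Given such a $g$, put $\varphi(A)=Ag(A)$. For $h\in D_4$,
$$\varphi(Ah)=Ah\,\tau(h)^{-1}g(A)=\varepsilon(h)\varphi(A).$$
Since $\varepsilon=1$ on $H$ and $\varepsilon(R)=-1$, Lemma~\ref{main} gives
a zero of $\varphi$. But all values of $\varphi$ are unit vectors.
\end{proof}

For the geometric theorems it is quickest to use the lemma directly. For
$a,b>0$ the box $[-a,a]^2\times[-b,b]$ has the vertices $\pm v_i$, where
$$v_1=(a,a,b),\quad v_2=(a,-a,-b),\quad v_3=(-a,a,-b),\quad v_4=(-a,-a,b)$$
are the vertices with $xyz>0$. These vectors span $\R^3$ and have sum $0$,
and $D_4$ preserves the box. Therefore:
\begin{itemize}
\item[(i)] each $h\in H$ permutes the $v_i$, and so does $-R$;
\item[(ii)] $\sum c_iv_i=0$ if and only if $c_1=c_2=c_3=c_4$.
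\end{itemize}

\begin{proof}[Proof of Theorem~\ref{cube}]
After rotating the box and relabelling its vertices we may take the $v_i$ as
above. Put
$$\varphi(A)=\sum_{i=1}^4F(Av_i)\,Av_i.$$
By (i) and the evenness of $F$ this map satisfies (\ref{sym}), so it
vanishes at some $A$. By (ii) the four numbers $F(Av_i)=F(-Av_i)$ are then
equal.
\end{proof}

\begin{corollary}
A convex body $K=-K$ in $\R^3$ has inscribed square based boxes of every
shape, centred at $0$. In particular it has an inscribed cube.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{cube} to the norm with unit ball $K$. If $\lambda>0$ is
the common value, the points $\pm\lambda^{-1}Av_i$ lie on $\partial K$.
\end{proof}

\section{Inscribed cubes in continuous surfaces}
\label{surfaces}

Now the size of the box is a further unknown. It will be recorded by the
norm of the matrix $M$. We keep the notation of Section~\ref{cubes}, with
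$a,b$ chosen so that the box has the required shape and $\|v_i\|=1$.

\begin{lemma}
\label{domain}
Let $U\subset\R^3$ be a bounded open set with $0\in U=-U$. Then for some
$r>0$ and $A\in SO(3)$ all the points $\pm rAv_i$ lie on $\partial U$.
\end{lemma}

\begin{proof}
The function $F(x)={\rm dist}(x,U)-{\rm dist}(x,\R^3\setminus U)$ is
continuous and even. It is negative on $U$, zero on $\partial U$, and
positive elsewhere. Fix $\rho>0$ such that $F(x)>0$ for $\|x\|\ge\rho$.

The map $(r,A)\mapsto rq(A)$ takes $[0,\infty)\times SO(3)$ onto the closed
cone $C=\{M\in V\mid\det M=0\}$. Since $\|rq(A)\|=r$, it is proper, and so
it is a quotient map. Its fibres are $\{0\}\times SO(3)$ and the sets
$\{r\}\times AH$ with $r>0$. Hence, by (i), the formulas
$$\psi(rq(A))=r\sum_{i=1}^4F(rAv_i)\,Av_i,\qquad
s(rq(A))=\sum_{i=1}^4F(rAv_i)$$
define continuous maps $\psi:C\to\R^3$ and $s:C\to\R$. Replacing $A$ by $AR$
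shows that $\psi$ is odd and $s$ is even. Also $s(0)<0$, and $s(M)>0$ for
$M\in C$ with $\|M\|\ge\rho$.

Extend $\psi$ and $s$ continuously to $V$. By passing to
$\frac12(s(M)+s(-M))$ we may keep $s$ even. Then
$$\Omega=\{M\in V\mid \|M\|<\rho,\ s(M)<0\}$$
is a bounded open set with $0\in\Omega=-\Omega$. As in Lemma~\ref{main}, the
Borsuk--Ulam theorem for $(\det,\psi):\partial\Omega\to\R^4$ gives an
$M\in\partial\Omega\cap C$ with $\psi(M)=0$.

By continuity $s(M)\le0$, which for $M\in C$ implies $\|M\|<\rho$. Since
$M\notin\Omega$, it follows that $s(M)=0$. In particular $M\ne0$, so
$M=rq(A)$ with $r>0$. The four numbers $F(rAv_i)$ are equal by (ii), and
their sum is $s(M)=0$. So all of them vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surface}]
Let $U$ be the component of $0$ in $\R^3\setminus f(S^2)$. It is open and
path connected, $U=-U$, and $\partial U\subset f(S^2)$. By
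Lemma~\ref{domain} it is enough to see that $U$ is bounded.

If not, there is a path $\gamma:[0,1]\to U$ from $0$ to a point $p$ with
$\|p\|>\max\|f\|$. The homotopy $f-\gamma(t)$, followed by $(1-t)f-p$,
deforms $f$ to a constant within $\R^3\setminus\{0\}$. Hence $f$ extends
without zeros over the upper hemisphere of $S^3$, and then, by the rule
$f(-u)=-f(u)$, to a continuous odd map $S^3\to\R^3\setminus\{0\}$. This
contradicts the Borsuk--Ulam theorem.
\end{proof}

\section{Covering by rhombic dodecahedra: proof of Theorem~\ref{rhombic}}
\label{covers}

Take $a=b=1/\sqrt8$, so that the $v_i$ are the vertices of a regular
tetrahedron whose edge vectors $u_{ij}=v_j-v_i$ $(i\ne j)$ have length $1$.
The rhombic dodecahedron of Theorem~\ref{rhombic} is
$$U_3=\{y\in\R^3\mid |\langle y,u_{ij}\rangle|\le1/2\ \mbox{ for all }
i\ne j\}.$$
As in \cite{hms} and \cite{kuperberg}, we go through a statement on odd
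functions; \cite{hms} attributes this reformulation to Makeev.

\begin{theorem}
\label{linear}
For each continuous odd $F:S^2\to\R$ there are $A\in SO(3)$ and $x\in\R^3$
such that $F(Au_{ij})=\langle x,Au_{ij}\rangle$ for all $i\ne j$.
\end{theorem}

\begin{proof}
Using the vector product, put
$$\varphi(A)=\sum_{1\le i<j\le4}F(Av_j-Av_i)\,(Av_i\times Av_j).$$
Since $F$ is odd, a summand is unchanged when $v_i$ and $v_j$ are
interchanged, and changes sign when both are negated. So (i) gives
(\ref{sym}), and by Lemma~\ref{main} we have $\varphi(A)=0$ for some $A$.

Write $w_i=Av_i$ and $c_{ij}=F(w_j-w_i)=-c_{ji}$. Substituting
$w_4=-w_1-w_2-w_3$ into $\varphi(A)=0$ we obtain
$$\sum_{1\le i<j\le3}(c_{ij}+c_{4i}-c_{4j})\,w_i\times w_j=0.$$
By (ii) the vectors $w_1,w_2,w_3$ form a basis, hence so do their three
vector products. Thus $c_{ij}=c_{4j}-c_{4i}$ for $1\le i<j\le3$. The vectors
$w_j-w_4$ $(j\le3)$ form a basis too, so there is an $x$ with
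$\langle x,w_j-w_4\rangle=c_{4j}$ for $j\le3$. Subtracting these equations
in pairs gives $\langle x,w_j-w_i\rangle=c_{ij}$ for the remaining edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rhombic}]
Let $X\subset\R^3$ have diameter at most $1$; we may suppose it compact and
non-empty. For $u\in S^2$ let
$$F(u)=\frac12\Bigl(\min_{y\in X}\langle y,u\rangle+
\max_{y\in X}\langle y,u\rangle\Bigr).$$
This function is continuous and odd, and $|\langle y,u\rangle-F(u)|\le1/2$
for $y\in X$. With $A$ and $x$ from Theorem~\ref{linear} we get
$|\langle y-x,Au_{ij}\rangle|\le1/2$ for all $y\in X$ and $i\ne j$. That is,
$X\subset x+AU_3$.
\end{proof}

\begin{remark}
If $F$ is extended to $\R^3$ by positive homogeneity, the two proofs above
apply for any $a,b>0$. They show that the dodecahedron given by
$|\langle y,u_{ij}\rangle|\le\|u_{ij}\|/2$ is a universal cover. This is the
family of covers found by Kuperberg \cite{kuperberg}.
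\end{remark}

\end{document}
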